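\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{defn}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{Im}}

\title[Stability conditions of minimal global dimension]{Stability conditions of minimal global dimension and the anticanonical class}
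\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a smooth projective variety $X$ with a stability condition of global dimension $\dim X$ has nef anticanonical class, and we prove the converse when $X$ is a surface or $-K_X$ is numerically trivial on its stable base locus. This solves the reachability problem for all surfaces, all non-uniruled varieties and all varieties with big anticanonical class.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n \geq 1$ and let $\D$ be its bounded derived category. A stability condition $\sigma = (Z, \cP)$ on $\D$ consists of a central charge $Z$ and a slicing $\cP$ \cite{B}, which we always assume to be locally finite. We write $\Stab(X)$ for the space of numerical stability conditions having the support property for the whole numerical Grothendieck group. Ikeda and Qiu \cite{IQ} attach to $\sigma$ its global dimension
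\[
\gldim \sigma = \gldim \cP = \sup \{ \phi' - \phi \: | \: \Hom(\cP(\phi), \cP(\phi')) \neq 0 \}.
\]
Kikuta, Ouchi and Takahashi \cite{KOT} showed that $\gldim \sigma \geq n$. Using Li's construction of stability conditions \cite{Li}, Wu and Zhang \cite{WZ} showed that the infimum over all $\sigma$ is exactly $n$.

The \emph{reachability problem} asks for which $X$ this infimum is attained. It is attained for a curve precisely when the genus is at most one \cite{KOT}, and it is attained for $\Pb^2$ \cite{FLLQ}. The most general result so far is \cite[Thm 1.1]{WZ}: the infimum is attained if $-K_X$ is ample or $K_X \in \operatorname{Pic}^0(X)$, and is not attained if $K_X$ is big and nef.

Section two shows that a single curve on which $K_X$ is positive is already an obstruction.

\begin{thm} \label{nec}
If $\D$ has a stability condition of global dimension $n$, then $-K_X$ is nef.
\end{thm}

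The proof does not use the central charge. It therefore applies to non-numerical stability conditions, and to every component of $\Stab(X)$, of which there can be infinitely many \cite{N, OY}.

Section three treats the converse. The construction of \cite{WZ} for Fano varieties uses an embedding by a multiple of $-K_X$. We replace it by an argument which extracts roots of line bundles inside a large family of stability conditions.

\begin{thm} \label{suff}
Suppose that $-K_X$ is nef and that either
\begin{itemize}
\item[(a)] $K_X \cdot C = 0$ for every curve $C$ in the stable base locus of $-K_X$, or
\item[(b)] $X$ is a surface.
\end{itemize}
Then some $\sigma \in \Stab(X)$ has global dimension $n$.
\end{thm}

Condition (a) holds if $-K_X$ is semiample or numerically trivial. It also holds for the blow-up of $\Pb^3$ at eight general points, where the stable base locus lies on an elliptic curve of anticanonical degree zero. The two theorems combine to give

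\begin{cor} \label{class}
The infimum of the global dimension is attained
\begin{itemize}
\item[(i)] on a surface or a Mori dream space if and only if $-K_X$ is nef;
\item[(ii)] on a non-uniruled variety if and only if $K_X$ is numerically trivial;
\item[(iii)] on a variety with $-K_X$ big if and only if it is weak Fano.
\end{itemize}
\end{cor}

\begin{rmk}
One case of the reachability problem is not decided here: that in which $n \geq 3$ and $-K_X$ is nef but has positive degree on some curve of its stable base locus. We do not know whether the infimum is always attained in this case.
\end{rmk}

\section{Slicings}

This section contains the proof of Theorem \ref{nec}. Serre duality turns the equality $\gldim \cP = n$ into the statement that tensoring with $\omega_X^{-1}$ never lowers phases. We show that any line bundle with this property is nef, by measuring phases at the generic point of a curve.

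We write $\cP(I)$ for the extension closure of the $\cP(\phi)$ with $\phi \in I$, and $\tau_{\geq \phi}$, $\tau_{>\phi}$ for the Harder--Narasimhan truncations. Tensor products are derived. The terminology below follows \cite{Li, WZ}.

\begin{defn}
A line bundle $L$ has the Bayer property for a slicing $\cP$ if $\cP(\phi) \otimes L \subset \cP(\geq \phi)$ for all $\phi \in \R$.
\end{defn}

\begin{lemma} \label{serre} \cite[Cor 3.13]{WZ}
Every slicing has $\gldim \cP \geq n$, with equality if and only if $\omega_X^{-1}$ has the Bayer property.
\end{lemma}

\begin{proof}
We have $\Hom(E \otimes \omega_X^{-1}, F) \cong \Hom(F, E[n])^*$. Taking $E$ and $F$ semistable, we see that $\gldim \cP \leq n - \delta$ if and only if $\cP(\phi) \otimes \omega_X^{-1} \subset \cP(\geq \phi + \delta)$ for all $\phi$. This is impossible for $\delta > 0$ because $\cO_x \otimes \omega_X^{-1} \cong \cO_x$.
\end{proof}

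Fix a slicing $\cP$ and a finite morphism $f: C \to X$ from a smooth connected projective curve. Let $R$ be the pushforward to $X$ of the sheaf of rational functions on $C$. It is the filtered union of the coherent sheaves $E_D = f_* \cO_C(D)$, where $D$ runs over the divisors on $C$. Every $A \in \D$ is a perfect complex, so in the derived category of quasi-coherent sheaves
\begin{equation} \label{colim}
\Hom(A, R) = \varinjlim_D \Hom(A, E_D).
\end{equation}

\begin{defn}
The generic phase $\psi(D)$ is the largest $\phi$ for which there are an object $A \in \cP(\geq \phi)$ and a morphism $A \to E_D$ whose composite with $E_D \to R$ is non-zero.
\end{defn}

Such a morphism factors through $\tau_{\geq \phi} E_D$, so we may always take $A = \tau_{\geq \phi} E_D$. Hence the largest $\phi$ exists, and it is one of the Harder--Narasimhan phases of $E_D$. A non-zero $t \in H^0(\cO_C(D' - D))$ gives a map $E_D \to E_{D'}$ which extends to an automorphism of $R$. Therefore
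\begin{equation} \label{mono}
H^0(\cO_C(D' - D)) \neq 0 \quad \Longrightarrow \quad \psi(D) \leq \psi(D').
\end{equation}

\begin{prop} \label{nonconst}
If each abelian category $\cP(\phi)$ has finite length, then $\psi$ is not constant.
\end{prop}

\begin{proof}
Suppose that $\psi(D) = \theta$ for all $D$. By (\ref{colim}) we have $\Hom(A, R) = 0$ for all $A \in \cP(>\theta)$. In particular a short exact sequence $0 \to A' \to A \to A'' \to 0$ in $\cP(\theta)$ gives an exact sequence
\begin{equation} \label{left}
0 \to \Hom(A'', R) \to \Hom(A, R) \to \Hom(A', R).
\end{equation}

Let $Q_D \in \cP(\theta)$ be the cone of $\tau_{>\theta} E_D \to \tau_{\geq \theta} E_D$. The same vanishing gives $\Hom(Q_D, R) \cong \Hom(\tau_{\geq \theta} E_D, R)$. So the map $\tau_{\geq\theta} E_D \to R$ determines a non-zero map $e_D: Q_D \to R$.

Call a subobject of $Q_D$ in $\cP(\theta)$ \emph{null} if $e_D$ vanishes on it. The sum of two null subobjects is a quotient of their direct sum, so it is null by (\ref{left}). As $Q_D$ has finite length there is a largest null subobject $N_D$. Put $I_D = Q_D / N_D$, which is non-zero because $e_D \neq 0$.

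Truncation is functorial, so $t \in H^0(\cO_C(D' - D))$ induces a map $Q(t): Q_D \to Q_{D'}$. It depends linearly on $t$ and satisfies
\[
e_{D'} \circ Q(t) = t \circ e_D.
\]
By (\ref{left}) the image of $N_D$ under $Q(t)$ is null, so $Q(t)$ descends to $I(t): I_D \to I_{D'}$. If $t \neq 0$ then $t$ is an automorphism of $R$, so the preimage of $N_{D'}$ is null. Thus $I(t)$ is a monomorphism for every $t \neq 0$.

Choose $D'$ so that $I_{D'}$ has the least possible length. Then choose $D$ so that $\cO_C(D' - D)$ has two linearly independent sections $t_1, t_2$. By minimality $I(t)$ is an isomorphism for every $t \neq 0$. Put $\alpha = I(t_1)^{-1} I(t_2)$. Then
\[
\alpha - c = I(t_1)^{-1} I(t_2 - c t_1)
\]
is invertible for all $c \in \C$. This is impossible, as $\End(I_D)$ is a non-zero finite dimensional $\C$-algebra.
\end{proof}

\begin{thm} \label{nef}
Let $\cP$ be a slicing of $\D$ such that each $\cP(\phi)$ has finite length. Every line bundle $L$ with the Bayer property for $\cP$ is nef.
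\end{thm}

\begin{proof}
Let $f: C \to X$ be the normalisation of an irreducible curve, and write $f^* L \cong \cO_C(G)$. Tensoring with $L$ identifies the inclusion $E_D \to R$ with the inclusion $E_{D+G} \to R$. So the Bayer property gives $\psi(D) \leq \psi(D + G)$.

Suppose that $\deg G < 0$. For any $D$ and $D'$, the line bundle $\cO_C(D' - D - kG)$ has a non-zero section when $k \gg 0$. By (\ref{mono})
\[
\psi(D) \leq \psi(D + kG) \leq \psi(D').
\]
Hence $\psi$ is constant, contradicting Proposition \ref{nonconst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
For a locally finite slicing each $\cP(\phi)$ has finite length. Apply Lemma \ref{serre} and Theorem \ref{nef}.
\end{proof}

\begin{cor}
If $T \in \D$ is a tilting complex and the algebra $\End(T)$ has global dimension $n$, then $-K_X$ is nef.
\end{cor}

\begin{proof}
The shifts of the heart $\operatorname{mod} \End(T) \subset \D$ form a slicing with integer phases. Its slices have finite length, and its global dimension is that of the algebra.
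\end{proof}

For earlier results of this kind, concerning tilting bundles, see \cite{BF, Chan}.

\section{Large volume}

We now prove Theorem \ref{suff}. For stability conditions near the large volume limit, we first establish the Bayer property for a power of the given line bundle. We then multiply the central charge by classes of rank one. This allows us to pass from the Bayer property to its infinitesimal version, which is insensitive to taking roots. On a surface the infinitesimal version follows from the Bogomolov inequality.

We use Bridgeland's distance $d$ between slicings and the following facts from \cite[Lemma 6.4, Thm 7.1]{B} (see \cite[App B]{BM} for the role of the support property).
\begin{itemize}
\item Two stability conditions with equal central charges and with slicings at distance less than $1$ are equal.
\item Let $(Z, \cP) \in \Stab(X)$ and $0 < \eta \leq 1/10$. Let $W$ be a numerical central charge with $|W(E) - Z(E)| < \sin(\pi \eta) |Z(E)|$ for all semistable $E$. Then there is a unique $(W, \mathcal{Q}) \in \Stab(X)$ with $d(\cP, \mathcal{Q}) \leq \eta$, and it depends continuously on $W$.
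\end{itemize}

\begin{lemma} \label{path}
Let $(Z_s, \cP_s)$, $s \in [0, b]$, be a continuous path in $\Stab(X)$ with $Z_s$ polynomial in $s$. Suppose that $\im (\dot{Z}_s(E) / Z_s(E)) \geq 0$ for all $s$ and all $\cP_s$-semistable $E$. Then $\cP_0(\phi) \subset \cP_b(\geq \phi)$ for all $\phi$.
\end{lemma}

\begin{proof}
Take $h > 0$ so small that $d(\cP_s, \cP_{s+h}) < 1/10$ for all $s$. Let $E \in \cP_s(\phi)$, and let $E' \to E \to F$ be the triangle in which $F \in \cP_{s+h}(\phi')$ is the last Harder--Narasimhan factor for $\cP_{s+h}$. Both $E'$ and $F$ lie in $\cP_s([\phi - \frac15, \phi + \frac15])$. As $F$ is an extension of $E'[1]$ by $E$, it lies in $\cP_s([\phi, \phi + \frac15])$. So the principal argument of $Z_s(F) / Z_{s+h}(F)$ is at least $\pi(\phi - \phi')$. On the other hand
\[
\frac{Z_s(F)}{Z_{s+h}(F)} = 1 - h \, \frac{\dot{Z}_{s+h}(F)}{Z_{s+h}(F)} + O(h^2).
\]
The support property holds with a uniform constant along the compact path, so the coefficient of $h$ and the implied constant are bounded independently of $s$ and $F$. By hypothesis the argument is therefore at most $\pi c h^2$ for a constant $c$, once $h$ is small. Thus $\cP_s(\phi) \subset \cP_{s+h}(\geq \phi - c h^2)$. Apply this $m$ times with $h = b/m$ and let $m \to \infty$.
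\end{proof}

Our supply of stability conditions comes from Li's theorem \cite{Li}, in the quantitative form obtained in the proof of \cite[Prop 3.11]{WZ}.

\begin{thm} \label{li}
There is a very ample line bundle $H$ on $X$ with the following property. For every $\epsilon > 0$ there is a numerical stability condition $(Z, \cP)$ such that $\cO_x \in \cP(1)$ for all points $x$, and
\begin{equation} \label{small}
\cP(\phi) \otimes H^{\pm 1} \subset \cP([\phi - \epsilon, \phi + \epsilon]) \quad \text{for all } \phi.
\end{equation}
\end{thm}

\begin{defn}
A slicing $\cP$ is $\epsilon$-large if it satisfies (\ref{small}) and $\cO_x \in \cP([0,2])$ for all points $x$.
\end{defn}

The next lemma is the resolution argument of \cite{Li} and \cite[Lemma 3.6]{WZ}.

\begin{lemma} \label{tensor}
For each coherent sheaf $F$ there is a constant $c \geq 1$ such that, for every $\epsilon$-large slicing $\cP$ with $\epsilon < 1/c$ and every $\phi$,
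\begin{itemize}
\item[(i)] $\cP(\phi) \otimes F \subset \cP(\geq \phi)$ if $F$ is globally generated;
\item[(ii)] $\cP(\phi) \otimes F \subset \cP([\phi - c\epsilon, \phi + c\epsilon])$ if $F$ is locally free.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\phi \in (0,1]$. Let $E \in \cP(\phi)$. Then $\Hom(E, \cO_x[i])$ vanishes for $i \leq -2$, and by Serre duality also for $i \geq n+2$. So the cohomology sheaves of $E$ lie in degrees $[-n-1, 1]$. In terms of the standard t-structure this gives $\cP(\leq 1) \subset \D^{\geq -n-1}$, and hence $\D^{\leq -n-2} \subset \cP(>1)$.

Choose an exact sequence
\[
0 \to G \to V_{n+2} \to \cdots \to V_0 \to F \to 0
\]
with $V_i$ a direct sum of copies of $H^{-k_i}$, $k_i \geq 0$. If $F$ is globally generated take $k_0 = 0$. Then $E \otimes F$ lies in the extension closure of the objects
\[
E \otimes V_i[i] \in \cP(\geq \phi + i - k_i \epsilon), \qquad E \otimes G[n+3] \in \D^{\leq -n-2}.
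\]
For $c \geq \max k_i$ this proves (i) and the lower bound in (ii). The upper bound follows from the lower bound for $F^\vee$, since $\Hom(A, E \otimes F) = \Hom(A \otimes F^\vee, E)$.
\end{proof}

\begin{prop} \label{power}
Let $N$ be a line bundle of degree zero on every curve in the base locus of $|N|$. If $\epsilon$ is small enough, then $N$ has the Bayer property for every $\epsilon$-large $(Z, \cP) \in \Stab(X)$.
\end{prop}

\begin{proof}
Let $i: Y \to X$ be the base scheme. There is an exact sequence
\[
0 \to F \to N \to N \otimes i_* \cO_Y \to 0
\]
with $F$ globally generated. Let $E \in \cP(\phi)$. By Lemma \ref{tensor}, both $E \otimes F$ and $E \otimes i_* \cO_Y = i_* i^* E$ lie in $\cP(\geq \phi)$. It remains to show that $i_* i^* E \otimes N$ does too.

We use a theorem of Polishchuk \cite[Thm 2.1.7]{P}. If $i$ is finite of finite Tor-dimension and $- \otimes i_* \cO_Y$ is right t-exact for a t-structure on $\D$, then $D^b(Y)$ has a t-structure for which $i_*$ is t-exact. Apply this to the t-structures with aisles $\cP(>\psi)$. It shows that the Harder--Narasimhan factors of an object pushed forward from $Y$ are again pushed forward from $Y$. So it suffices to prove that $A \otimes N \in \cP(\geq \psi)$ whenever $A \in \cP(\psi)$ is pushed forward from $Y$.

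Let $A' \to A \otimes N \to A''$ be the triangle in which $A''$ is the last Harder--Narasimhan factor. For small $\epsilon$ the objects $A'$, $A''$ and their twists by $N^{-1}$ lie in $\cP([\psi - \frac14, \psi + \frac14])$. As $A'' \otimes N^{-1}$ is an extension of $A' \otimes N^{-1}[1]$ by $A$, it lies in $\cP([\psi, \psi + \frac14])$.

Now $A''$ is pushed forward from $Y$, and tensoring with the numerically trivial bundle $N|_Y$ preserves Euler characteristics on $Y$ \cite[Ch II, \S 2]{K}. So $A''$ and $A'' \otimes N^{-1}$ have the same numerical class, and hence the same central charge. Therefore the phase of $A''$ is at least $\psi$.
\end{proof}

Let $\Lambda$ be the numerical Grothendieck ring of $X$ tensored with $\R$, and let $J \subset \Lambda$ be the nilpotent ideal of classes of rank zero. The logarithm identifies the multiplicative group $1 + J$ with the vector space $J$.

\begin{lemma} \label{cone}
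Every element of $1 + J$ is a linear combination of classes of vector bundles with positive real coefficients.
\end{lemma}

\begin{proof}
Such combinations are closed under products. So the $u \in 1 + J$ for which both $u$ and $u^{-1}$ have this form make up a subgroup $\Gamma$.

Let $W$ be a vector bundle with globally generated dual, so that there is an exact sequence of bundles $0 \to W \to \cO_X^{\oplus m} \to Q \to 0$. Put
\[
u_t(W) = (1+t)^{-\rk W} \sum_k t^k \, [\textstyle\bigwedge^k W].
\]
Then $u_t(W) \, u_t(Q) = 1$, so $u_t(W) \in \Gamma$ for $t \geq 0$. The derivative of $u_t(W)$ at $t = 0$ is $[W] - \rk W$.

The classes $[W]$ span $\Lambda$. Indeed for any bundle $V$ we can take $W = V \otimes H^{-k}$ for all $k \gg 0$, and this class is polynomial in $k$. So we can choose bundles $W_j$ for which $(t_j) \mapsto \prod_j u_{t_j}(W_j)$ is a local diffeomorphism to $1+J$ at the origin. Thus $\Gamma$ has non-empty interior, and so it is the whole of the connected group $1 + J$.
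\end{proof}

For a central charge $Z$ and $u \in 1 + J$ we write $Z_u(E) = Z(u \cdot [E])$.

\begin{prop} \label{family}
Let $U \subset 1 + J$ be compact and let $\epsilon > 0$. There are a central charge $Z$ and a continuous family $(Z_u, \cP_u) \in \Stab(X)$, $u \in U$, whose slicings are $\epsilon$-large and at distance less than $\epsilon$ from one another.
\end{prop}

\begin{proof}
Fix a basis $v_j$ of $J$ and a number $\delta > 0$. By Lemma \ref{cone} the classes $1 \pm v_j / \delta$ are positive combinations of finitely many vector bundles $V$. Take $(Z, \cP)$ from Theorem \ref{li}, with parameter $\epsilon' \leq \epsilon/2$ so small that tensoring with each $V$ moves phases by at most $1/4$.

For semistable $E$ the ratios $Z(E \otimes V) / Z(E)$ then lie in the convex cone $|\arg z| \leq \pi/4$. So do the two numbers $1 \pm Z(v_j [E]) / (\delta Z(E))$, and it follows that
\begin{equation} \label{bound}
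|Z(v_j [E])| \leq \delta \, |Z(E)|.
\end{equation}

This gives the support property for $\Lambda$, which for Li's stability conditions is due to Cheng \cite{Cheng}. Indeed the pairing $\chi(vw)$ on $\Lambda$ is non-degenerate, so the annihilator of $J$ is one-dimensional. It is spanned by $[\cO_x]$, which therefore lies in every non-zero ideal. As $Z(\cO_x) \neq 0$, the function $w \mapsto |Z(w)| + \sum_j |Z(v_j w)|$ is a norm on $\Lambda$. By (\ref{bound}) it is bounded by a multiple of $|Z|$ on semistable classes. Thus $(Z, \cP) \in \Stab(X)$.

Put $\eta = \min(\epsilon/4, 1/10)$. If $\delta$ was chosen small enough in terms of $U$ and $\eta$, then (\ref{bound}) gives $|Z_u(E) - Z(E)| < \sin(\pi \eta) |Z(E)|$ for all $u \in U$. We obtain a continuous family with $d(\cP, \cP_u) \leq \eta$. Each $\cP_u$ is $(\epsilon' + 2\eta)$-large, and so $\epsilon$-large.
\end{proof}

We can now extract roots. The idea of interpolating linearly between the central charges of two comparable stability conditions comes from \cite{Li2}.

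\begin{thm} \label{root}
Let $L$ be a line bundle of degree zero on every curve in its stable base locus. Then $L$ has the Bayer property for some $\sigma \in \Stab(X)$.
\end{thm}

\begin{proof}
Choose $r \geq 1$ so that the base locus of $N = L^r$ is the stable base locus, and put $x = [N] - 1 \in J$. Apply Proposition \ref{family}, with $\epsilon < 1/10$ sufficiently small, to
\[
U = \{ (1+x)^s (1 + tx)^{-1} \: | \: s \in [0,2], \: t \in [0,1] \}.
\]
By Proposition \ref{power}, $N$ has the Bayer property for every $\cP_u$. If $M$ is $L$ or $N$, and $u$ and $u[M]$ both lie in $U$, then
\begin{equation} \label{twist}
\cP_{u[M]}(\phi) = \cP_u(\phi) \otimes M^{-1}.
\end{equation}
Indeed both sides are slicings of stability conditions with central charge $Z_{u[M]}$, and they are at distance less than $1$ by Lemma \ref{tensor}.

We verify the hypothesis of Lemma \ref{path} along the path $u = (1+x)^s$, $s \in [0, 1/r]$, which runs from $1$ to $[L]$. Fix $s$ and an object $E \in \cP_u(\phi)$, and for $v \in \Lambda$ put
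\[
B_v(A) = \im \big( e^{-i\pi\phi} Z(v \cdot [A]) \big).
\]
For $t \in (0,1]$ put $w = u (1 + tx)^{-1}$ and $w' = w[N]$. These lie in $U$ and
\[
u = (1-t) w + t w'.
\]

Let $A \to E \to A'$ be the triangle with $A \in \cP_w(>\phi)$ and $A' \in \cP_w(\leq \phi)$. The phases of $A$ and $A'$ with respect to any member of our family lie in $[\phi - 2\epsilon, \phi + 2\epsilon]$. By (\ref{twist}) and the Bayer property of $N$ we have $A \in \cP_{w'}(>\phi)$. So if $A \neq 0$, then $B_w(A) > 0$ and $B_{w'}(A) > 0$, and hence $B_u(A) > 0$. But the triangle $A'[-1] \to A \to E$ shows that $A \in \cP_u(\leq \phi)$, so $B_u(A) \leq 0$. Thus $A = 0$, and $B_w(E) \leq 0$.

Since $B_u(E) = 0$ and $u - w = twx$, we deduce that $B_{wx}(E) \geq 0$. Integrate this inequality over $t$, using the identity
\[
\int_0^1 \frac{ux}{1 + tx} \, dt = u \log(1+x) = \frac{du}{ds}
\]
in $\Lambda$. We obtain $B_{du/ds}(E) \geq 0$, which is the required hypothesis. Lemma \ref{path} and (\ref{twist}) now give
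\[
\cP_1(\phi) \subset \cP_{[L]}(\geq \phi) = \cP_1(\geq \phi) \otimes L^{-1}.
\]
This says that $L$ has the Bayer property for $\cP_1$.
\end{proof}

Now let $X$ be a surface and fix an integral ample class $\omega$. For a real divisor class $\beta$ write $e^{-\beta} \ch(E) = (r, c, e)$. For $a > 0$ there is a stability condition $\sigma_{\beta, a} \in \Stab(X)$ with central charge
\[
Z_{\beta, a} = -e + \tfrac12 a^2 \omega^2 r + i a \, \omega \cdot c.
\]
It depends continuously on $(\beta, a)$, its heart is independent of $a$, and tensoring with a line bundle translates $\beta$ by its first Chern class. See \cite{AB, B2} and \cite[Thm 6.10]{MS}. By \cite[Lemma 6.18]{MS}, an object $E$ of the heart which is semistable for all $a \gg 0$ is of one of three kinds:
\begin{itemize}
\item a torsion sheaf;
\item a slope semistable torsion-free sheaf;
\item a complex with $H^{-1}(E)$ slope semistable torsion-free and $H^0(E)$ of finite length.
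\end{itemize}
The following variant of the Bogomolov inequality is proved by the standard induction of \cite{BMT}.

\begin{lemma} \label{bog}
Let $L$ be nef and $\beta$ rational. Every $\sigma_{\beta, a}$-semistable object $E$ satisfies
\[
q(E) := (L \cdot c)(\omega \cdot c) - (L \cdot \omega) \, r e \geq 0.
\]
\end{lemma}

\begin{proof}
We may assume that $E$ lies in the heart. We use induction on $\omega \cdot c$, which takes values in a discrete set of non-negative numbers.

Suppose first that $E$ is semistable for all $a \gg 0$, as is the case if $\omega \cdot c = 0$. If $E$ is a torsion sheaf, then $r = 0$ and $c$ is effective, so $q(E) \geq 0$. In the other two cases the Bogomolov inequality gives $2re \leq c^2$. So it is enough to show
\[
2 (L \cdot c)(\omega \cdot c) - (L \cdot \omega) c^2 \geq 0.
\]
For this we may rescale so that $\omega^2 = 1$. Write $c = y\omega + c_0$ and $L = z\omega + L_0$ with $c_0, L_0 \in \omega^\perp$. By the Hodge index theorem $|v|^2 = -v^2$ is a Euclidean norm on $\omega^\perp$, and $|L_0| \leq z$ because $L$ is nef. The expression equals $z(y^2 + |c_0|^2) + 2y \, L_0 \cdot c_0$, which is at least $z(|y| - |c_0|)^2$.

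Otherwise $E$ is strictly semistable for some $a' \geq a$. Its stable factors $E_j$ have $0 < \omega \cdot c_j < \omega \cdot c$. As they all have the same phase, there is a $\nu \in \R$ such that $E$ and the $E_j$ satisfy $e = \frac12 a'^2 \omega^2 r + \nu \, \omega \cdot c$. For such classes
\[
\frac{q}{\omega \cdot c} = L \cdot c - \nu (L \cdot \omega) r - \tfrac12 a'^2 \omega^2 (L \cdot \omega) \frac{r^2}{\omega \cdot c}.
\]
The first two terms are additive, and $r^2 / (\omega \cdot c)$ is subadditive by the Cauchy--Schwarz inequality. Hence $q(E) / (\omega \cdot c) \geq \sum_j q(E_j) / (\omega \cdot c_j) \geq 0$.
\end{proof}

\begin{prop} \label{surface}
On a surface every nef line bundle $L$ has the Bayer property for $\sigma_{0,1}$.
\end{prop}

\begin{proof}
Consider the path $\sigma_{-sL, 1}$, $s \in [0,1]$, with central charges $Z_s$. The phases of $E$ at $s = 1$ are those of $E \otimes L$ at $s = 0$. We have $\dot{Z}_s = -L \cdot c + i r \, L \cdot \omega$, and so
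\[
\im \big( \dot{Z}_s \overline{Z_s} \big) = q + \tfrac12 (L \cdot \omega) \, \omega^2 r^2.
\]
For rational $s$ this is non-negative on stable objects by Lemma \ref{bog}. As stability is an open condition, the same holds for all $s$. For a semistable object, $\dot{Z}_s / Z_s$ is a weighted average of its values on the stable factors. So Lemma \ref{path} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Take $L = \omega_X^{-1}$ in Theorem \ref{root} for case (a), and in Proposition \ref{surface} for case (b). Then apply Lemma \ref{serre}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
By Theorem \ref{nec} the infimum can only be attained if $-K_X$ is nef, so assume that it is. A surface is covered by Theorem \ref{suff}(b). On a Mori dream space nef divisors are semiample. If $-K_X$ is big, then $X$ is weak Fano and $-K_X$ is semiample by the base point free theorem. If $X$ is not uniruled, then $K_X$ is pseudo-effective \cite{BDPP}, and so numerically trivial. In these three cases Theorem \ref{suff}(a) applies.
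\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
Daniele Arcara and Aaron Bertram.
\newblock Bridgeland-stable moduli spaces for $K$-trivial surfaces.
\newblock {\em J. Eur. Math. Soc.}, 15(1):1--38, 2013.

\bibitem{BF}
Matthew Ballard and David Favero.
\newblock Hochschild dimensions of tilting objects.
\newblock {\em Int. Math. Res. Not.}, (11):2607--2645, 2012.

\bibitem{BM}
Arend Bayer and Emanuele Macr\`i.
\newblock The space of stability conditions on the local projective plane.
\newblock {\em Duke Math. J.}, 160(2):263--322, 2011.

\bibitem{BMT}
Arend Bayer, Emanuele Macr\`i, and Yukinobu Toda.
\newblock Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities.
\newblock {\em J. Algebraic Geom.}, 23(1):117--163, 2014.

\bibitem{BDPP}
S\'ebastien Boucksom, Jean-Pierre Demailly, Mihai P\u{a}un, and Thomas Peternell.
\newblock The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension.
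\newblock {\em J. Algebraic Geom.}, 22(2):201--248, 2013.

\bibitem{B}
Tom Bridgeland.
\newblock Stability conditions on triangulated categories.
\newblock {\em Ann. of Math. (2)}, 166(2):317--345, 2007.

\bibitem{B2}
Tom Bridgeland.
\newblock Stability conditions on $K3$ surfaces.
\newblock {\em Duke Math. J.}, 141(2):241--291, 2008.

\bibitem{Chan}
Daniel Chan.
\newblock 2-hereditary algebras and almost Fano weighted surfaces.
\newblock {\em J. Algebra}, 478:92--132, 2017.

\bibitem{Cheng}
Yiran Cheng.
\newblock A remark on the full support property, 2026, preprint.

\bibitem{FLLQ}
Yu-Wei Fan, Chunyi Li, Wanmin Liu, and Yu Qiu.
\newblock Contractibility of space of stability conditions on the projective plane via global dimension function.
\newblock {\em Math. Res. Lett.}, 30(1):51--87, 2023.

\bibitem{IQ}
Akishi Ikeda and Yu Qiu.
\newblock $q$-Stability conditions on Calabi--Yau-$\mathbb{X}$ categories.
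\newblock {\em Compos. Math.}, 159(7):1347--1386, 2023.

\bibitem{KOT}
Kohei Kikuta, Genki Ouchi, and Atsushi Takahashi.
\newblock Serre dimension and stability conditions.
\newblock {\em Math. Z.}, 299:997--1013, 2021.

\bibitem{K}
Steven Kleiman.
\newblock Toward a numerical theory of ampleness.
\newblock {\em Ann. of Math. (2)}, 84:293--344, 1966.

\bibitem{Li2}
Chunyi Li.
\newblock A real reduction of stability conditions, 2025, preprint.

\bibitem{Li}
Chunyi Li.
\newblock A remark on stability conditions on smooth projective varieties, 2026, arXiv:2601.22994.

\bibitem{MS}
Emanuele Macr\`i and Benjamin Schmidt.
\newblock Lectures on Bridgeland stability.
\newblock In {\em Moduli of curves}, volume~21 of {\em Lect. Notes Unione Mat. Ital.}, pages 139--211. Springer, Cham, 2017.

\bibitem{N}
Anya Nordskova.
\newblock Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits, 2026, arXiv:2607.25391.

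\bibitem{OY}
Genki Ouchi and Tomoki Yoshida.
\newblock Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions, 2026, arXiv:2610.41344.

\bibitem{P}
Alexander Polishchuk.
\newblock Constant families of $t$-structures on derived categories of coherent sheaves.
\newblock {\em Mosc. Math. J.}, 7(1):109--134, 2007.

\bibitem{WZ}
Dongjian Wu and Nantao Zhang.
\newblock The global dimension function on stability manifolds, 2026, arXiv:2608.28187.

\end{thebibliography}
\end{document}
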